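\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}[theorem]{General Assumption}
\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\T}{^{\sf T}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\wt}{wt}
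\DeclareMathOperator{\GL}{GL}

\title{A MacWilliams Identity for Convolutional Codes:\\[.7ex]
The Converse and the Self-Dual Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
The MacWilliams Identity for convolutional codes will be strengthened to a characterization.
For $2\le k\le n-2$ the identity and a few elementary conditions describe exactly the linear span of the
pairs of weight adjacency matrices of $(n,k,\delta)$ codes and their duals.
If the code or its dual is to have positive Forney indices, the matrices themselves can be characterized.
For self-dual codes we obtain an analogue of Gleason's theorem.
It holds for every finite field, every degree, every length $n\ge8$, and both common notions of duality,
and it covers all doubly-even self-dual convolutional codes.

\section{Introduction}

For self-dual block codes the MacWilliams Identity has a famous converse.
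Gleason's theorem~\cite{Gl71} and its generalizations~\cite{NRS04,NRS06} say that the identity and the
evident conditions on the weights describe precisely the space spanned by the weight enumerators.

For convolutional codes the identity itself took a long time to find.
Shearer and McEliece~\cite{SM77} showed that the classical path enumerator of a code does not determine
that of its dual.
After partial results in~\cite{Ab92,GS08}, Gluesing-Luerssen and Schneider~\cite{GS09} proved an identity for
the weight adjacency matrix (WAM) of an arbitrary convolutional code.
Forney~\cite{Fo11} derived it from the duality of constraint codes and extended it to complete weight
enumerators and to group codes on graphs.
Versions for terminated codes appear in~\cite{BHJK,Fo11}, and versions for input-parity enumerators and
quantum codes in~\cite{LHL16}.

All these results give necessary conditions.
They do not tell us whether the WAM's of a code and its dual obey further relations, or which solutions of
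the identity come from codes.
The paper~\cite{GS09} ends by proposing the study of self-dual convolutional codes through invariant theory.
Such codes have been constructed, and classified for some small parameters, in~\cite{CFV99,JSW00,HLR}, but
we are not aware of an analogue of Gleason's theorem for them.

In this paper we will supply the converse statements.
Firstly, for $2\le k\le n-2$ we determine all linear relations satisfied by the WAM's of $(n,k,\delta)$ codes
and their duals.
Secondly, for codes without nonzero constant codewords, and for their duals, we show that every nonnegative
integral solution of the identity that meets two obvious requirements comes from a code.
This includes the remaining dimensions $k=1$ and $k=n-1$.
Thirdly, we determine the span of the complete WAM's of self-dual codes of any degree and any length $n\ge8$.
For doubly-even codes we compute its dimension.
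As $n$ grows, it is asymptotically one twelfth of what the MacWilliams Identity alone allows.

The constraint code of a self-dual convolutional code is a self-dual subspace of a bilinear space.
Spanning theorems in the style of Nebe, Rains, and Sloane~\cite{NRS04,NRS06}, however, make use of
\emph{all} self-dual subspaces, including those that describe catastrophic or non-minimal realizations.
Constraint codes are singled out by a rank condition at every point of the projective line over the
algebraic closure.
Our main task is to show that, for lengths independent of the degree, only the rational points lead to
linear relations.

We proceed as follows.
Section~\ref{S-Prelim} collects known facts on constraint codes.
In Section~\ref{S-WAM} we state the two main theorems, which are proved in Sections~\ref{S-Proof1}
and~\ref{S-Proof2}.
Three technical facts from linear algebra are deferred to the appendix.

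Throughout, $\F=\F_q$ is a finite field with algebraic closure $\ov\F$, and $\psi$ is a fixed nontrivial
additive character of~$\F$.
We write $\langle\cdots\rangle$ for the $\F$-span, $\ov U$ for the $\ov\F$-span of a space~$U$, and $1_U$
for the indicator function of~$U$.

\section{Preliminaries}\label{S-Prelim}

We use the terminology of~\cite{GS09}.
An $(n,k,\delta)$ \emph{code} is the row module $\cC\subseteq\F[D]^n$ of a matrix $G\in\F[D]^{k\times n}$
that is basic (of rank~$k$ at every point of~$\ov\F$) and whose $k$-minors have maximal degree~$\delta$.
One may choose $G$ \emph{minimal}, that is, with row degrees $\delta_1,\dots,\delta_k$ summing to~$\delta$.
These are the \emph{Forney indices}.
The \emph{module-theoretic dual} $\widehat\cC$ consists of all $w\in\F[D]^n$ with $vw\T=0$ for all $v\in\cC$.
The \emph{sequence space dual} $\widetilde\cC$ consists of all $w$ such that each $D^lw$, $l\ge0$, is
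orthogonal to~$\cC$ under the form $\sum_tv_tw_t\T$.
Both are $(n,n-k,\delta)$ codes~\cite[Sec.~2,~5]{GS09}.

The controller canonical form $(A,B,C,E)$ of a minimal encoder is its shift register realization
$X_{t+1}=X_tA+u_tB$, $v_t=X_tC+u_tE$, where the state $X_t\in\F^\delta$ stores the last $\delta_i$ symbols
of the $i$th input.
Put $\cF:=\F^\delta\times\F^\delta$ and $\cV:=\cF\oplus\F^n$, and regard $\cF$ and $\F^n$ as subspaces of~$\cV$.
A matrix $P\in\GL_\delta(\F)$ acts on $\cV$ by $((X,Y),v)\mapsto((XP,YP),v)$.
Following~\cite{Fo11}, we call
\begin{equation}\label{e-K}
  K=\big\{\big((X,\,XA+uB),\,XC+uE\big)\ \big|\ X\in\F^\delta,\ u\in\F^k\big\}
\end{equation}
and its images $KP$ the \emph{constraint codes} of~$\cC$.
A \emph{path} is a sequence of elements $((X_t,X_{t+1}),v_t)$ of~$K$.
The codewords are the outputs $\sum v_tD^t$ of the finite paths from state~$0$ to state~$0$.
Any two states are joined by a path of length~$\delta$.

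\begin{definition}
For a subspace $K\subseteq\cV$ let $\Delta(K)$ be its projection to~$\cF$, and let $\Omega(K):=K\cap\cF$.
For $\lambda=(\lambda_0:\lambda_1)\in{\mathbb P}^1(\ov\F)$ put
$Z_\lambda:=\{(\lambda_0X,\lambda_1X)\mid X\in\ov\F{}^{\,\delta}\}$.
A subspace $U\subseteq\cF$ is \emph{observable} if $\ov U\cap Z_\lambda=0$ for all~$\lambda$, and
\emph{controllable} if $\ov U+Z_\lambda=\ov\cF$ for all~$\lambda$. Finally,
\[
  Z:=\{(X,Y)\in\cF\setminus\{0\}\mid X,\,Y\text{ are linearly dependent}\}.
\]
\end{definition}

An observable space is disjoint from~$Z$, but the converse is false.
The following facts are standard in systems theory.

\begin{proposition}\label{P-min}\
\begin{itemize}
\item[\rm(a)] A subspace $K\subseteq\cV$ of dimension $\delta+k$ is a constraint code of an $(n,k,\delta)$
code if and only if $\Delta(K)$ is controllable and $\Omega(K)$ is observable.
\item[\rm(b)] The constraint codes of a given code form a single $\GL_\delta(\F)$-orbit.
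\item[\rm(c)] A subspace $\Omega\subseteq\cF$ is observable if and only if, for some $m\ge1$, the only sequence
$X_0,\dots,X_m$ with all $(X_t,X_{t+1})\in\Omega$ is the zero sequence.
\end{itemize}
\end{proposition}
\begin{proof}
(a) The controllability condition at $(0:1)$ says that $K$ has a parametrization~\eqref{e-K} with some
matrices $A,B,C,E$.
At the other points it is the Hautus test for $(A,B)$.
By Brunovsk\'y's theorem~\cite{Br70}, the test holds exactly if a reparametrization and a change of basis
in~$\F^\delta$ turn $(A,B)$ into a shift register pair, say with lengths $\delta_1,\dots,\delta_k\ge0$.
Then $C$ and $E$ list the coefficients of a matrix~$G$ with rows $\sum_{j\le\delta_i}g_{i,j}D^j$.

The state pair lies in $Z_\lambda$ if and only if, for each~$i$, the input followed by the register contents
has the form $c_i(\lambda_0^j\lambda_1^{\delta_i-j})_{j=0,\dots,\delta_i}$.
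Hence the parametrization is injective with $\Omega(K)$ observable if and only if the $k$ vectors
$\sum_jg_{i,j}\lambda_0^j\lambda_1^{\delta_i-j}$ are independent for each~$\lambda$.
This means that $G$ is basic and minimal with row degrees~$\delta_i$.

(b) By~\cite[Sec.~2]{GS07}, the controller canonical forms of two minimal encoders of a code differ by state
feedback and changes of basis in the input and state spaces.
The first two operations only reparametrize~\eqref{e-K}.

(c) Let $0\ne(\lambda_0X,\lambda_1X)\in\ov\Omega$.
Then $X_t=\lambda_0^{m-t}\lambda_1^tX$ is a nonzero solution of the conditions on the sequence.
These are linear equations over~$\F$, so they also have a nonzero solution over~$\F$.
Conversely, let a nonzero sequence with $m=q^\delta$ be given.
We may assume $\Omega\cap Z=\emptyset$.
Then all $X_t$ are nonzero and the sequence contains a cycle.
The pairs along this cycle span the graph of an endomorphism of a nonzero subspace of~$\F^\delta$.
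An eigenvector over~$\ov\F$ shows that $\Omega$ is not observable.
\end{proof}

Next we recall dual constraint codes~\cite{Mi95,Fo01}.
For $p=(X,Y)$ and $p'=(X',Y')$ put $[p,p']:=YX'{}\T-XY'{}\T$ and
\[
  \widehat K:=\{(p',v')\in\cV\mid [p,p']+vv'{}\T=0\text{ for all }(p,v)\in K\}.
\]
Define $\widetilde K$ in the same way, with $XX'{}\T-YY'{}\T$ in place of $[p,p']$.

\begin{proposition}\label{P-dual}
If $K$ is a constraint code of~$\cC$, then $\widehat K$ and $\widetilde K$ are constraint codes of
$\widehat\cC$ and $\widetilde\cC$, respectively.
\end{proposition}
\begin{proof}
With respect to $[\,\cdot\,,\cdot\,]$ we have $\Omega(\widehat K)=\Delta(K)^\perp$,
$\Delta(\widehat K)=\Omega(K)^\perp$, and $Z_\lambda^\perp=Z_\lambda$.
So $\widehat K$ is a constraint code of some $(n,n-k,\delta)$ code.
For paths in $K$ and $\widehat K$ starting at~$0$, the sums
$\sum_{t+s=m}v_tv_s'{}\T=\sum_{t+s=m}(X_tX_{s+1}'{}\T-X_{t+1}X_s'{}\T)$ telescope to zero.
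Thus that code lies in~$\widehat\cC$.
Both are direct summands of $\F[D]^n$ of the same rank, so they coincide.
For $\widetilde K$ one uses $Z_{(\lambda_0:\lambda_1)}^\perp=Z_{(\lambda_1:\lambda_0)}$ and the telescoping
sum $\sum_tv_tv_t'{}\T$.
\end{proof}

A complex function $f$ on an $\F$-space is \emph{scaling invariant} if $f(ax)=f(x)$ for all $a\in\F^*$.
We write $f[U]:=\sum_{x\in U}f(x)$.
If $f$ is scaling invariant and $\xi\ne0$ is a linear form on~$U$ with kernel~$J$, then
\begin{equation}\label{e-hyp}
  \sum_{x\in U}f(x)\psi(\xi(x))=\frac{q\,f[J]-f[U]}{q-1}.
\end{equation}
In particular, $f$ vanishes on~$U$ as soon as $f[U]=0$ and $f[J]=0$ for all hyperplanes $J$ of~$U$.

\section{The Weight Adjacency Matrices of a Code and Its Dual}\label{S-WAM}

In this section we formulate our results.
All matrices are indexed by pairs of states, and we write $\Lambda_p$ for the entry at $p=(X,Y)\in\cF$.
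In particular, $\Lambda_0$ is the entry at $(0,0)$.

\begin{definition}
For $f:\cV\to\C$ define matrices over $\C[W]$ and $\C[x_a\mid a\in\F]$ by
\[
  \Lambda(f)_p:=\sum_{v\in\F^n}f(p,v)W^{\wt(v)},\qquad
  \Gamma(f)_p:=\sum_{v\in\F^n}f(p,v)\,x_{v_1}\cdots x_{v_n}.
\]
The \emph{WAM} and the \emph{complete WAM} of a constraint code $K$ are $\Lambda(1_K)$ and $\Gamma(1_K)$.
If $K$ belongs to an $(n,k,\delta)$ code, we call $\big(\Lambda(1_K),\Lambda(1_{\widehat K})\big)$ a
\emph{dual pair} with parameters $(n,k,\delta)$.
\end{definition}

For a WAM, $\Lambda_0$ is the weight enumerator of the constant codewords.
Thus $\Lambda_0=1$ if and only if all Forney indices are positive.
As in~\cite{GS09}, let
\[
  \cH:=q^{-\delta/2}\big(\psi(XY\T)\big)_{X,Y\in\F^\delta},\qquad
  \HH(\varphi):=(1+(q-1)W)^n\,\varphi\Big(\frac{1-W}{1+(q-1)W}\Big).
\]
For matrices $\Lambda,\Lambda'$ over $\C[W]$ with entries of degree at most~$n$, consider the following
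conditions, in which $\Lambda(0)$ denotes the value at $W=0$.
\begin{itemize}
\item[(M1)] $\Lambda'=q^{-k}\HH(\cH\Lambda\T\cH^{-1})$, with $\HH$ applied entrywise.
\item[(M2)] $\Lambda_{ap}=\Lambda_p$ for all $a\in\F^*$ and $p\in\cF$.
\item[(M3)] $\Lambda_p(0)=\Lambda'_p(0)=0$ for all $p\in Z$, and $\Lambda_0(0)=\Lambda'_0(0)$.
\item[(M4)] All coefficients of $\Lambda$ and $\Lambda'$ are nonnegative integers, and for some $m\ge1$
both $\Lambda(0)^m$ and $\Lambda'(0)^m$ equal the matrix unit at position $(0,0)$.
\end{itemize}

Here is our first main result.

\begin{theorem}\label{T-main}
Fix $(n,k,\delta)$ with $\delta\ge1$ and $1\le k\le n-1$.
\begin{itemize}
\item[\rm(a)] Every dual pair satisfies {\rm(M1)--(M4)}.
\item[\rm(b)] If $2\le k\le n-2$, then $(\Lambda,\Lambda')$ is a linear combination of dual pairs if and
only if it satisfies {\rm(M1)--(M3)}. For $k=1$ and $k=n-1$ this equivalence fails.
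\item[\rm(c)] If $\Lambda_0=1$ or $\Lambda'_0=1$, then $(\Lambda,\Lambda')$ is a dual pair if and only if it
satisfies {\rm(M1), (M2)}, and {\rm(M4)}.
\end{itemize}
\end{theorem}

Part~(a) is known.
In view of Propositions~\ref{P-min}(b) and~\ref{P-dual}, condition (M1) is the main theorem of~\cite{GS09},
where a matrix~$P$ appears because the constraint code of~$\widehat\cC$ is chosen independently of~$K$.
To the best of our knowledge, (b) and~(c) are new.
Part~(c) is the existence counterpart of the theorem in~\cite{GS07} that a code with positive Forney
indices is determined by its WAM up to monomial equivalence.
Its hypothesis holds for all dual pairs with $k=1$ or $k=n-1$, and it cannot be omitted.

\begin{exa}
Let $q=2$ and $\varphi=1+2W^2+W^6$.
For length~$7$ and dimension~$2$ its MacWilliams transform is
$\varphi'=1+2W+8W^2+5W^3+5W^4+8W^5+2W^6+W^7$.
If $(\Lambda,\Lambda')$ is a dual pair with $\Lambda_0=1$, then $(\varphi\Lambda,\varphi'\Lambda')$
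satisfies (M1)--(M4) for the parameters $(n+7,k+2,\delta)$.
It is not a dual pair, since two words of weight~$2$ cannot add up to a word of weight~$6$.
\end{exa}

Let us turn to self-dual codes. We treat three types at once.

\begin{ass}\label{A-type}
Fix one of the following types of codes, together with the indicated \emph{state data}.
In each case $\beta$ is a nondegenerate bilinear form on $\F^\delta$, where $\delta\ge0$.
\begin{itemize}
\item[(mod)] $\cC=\widehat\cC$. Here $\beta(X,Y)=-\beta(Y,X)$, and $b(p,p'):=\beta(Y,X')-\beta(X,Y')$.
\item[(seq)] $\cC=\widetilde\cC$. Here $\beta$ is symmetric, and $b(p,p'):=\beta(X,X')-\beta(Y,Y')$.
\item[(II)] $q=2$, $\cC=\widetilde\cC$, and all codeword weights are divisible by~$4$.
Here $\beta$ and $b$ are as in (seq), and in addition a map $Q:\F^\delta\to\Z/4\Z$ is given with
$Q(X+Y)=Q(X)+Q(Y)+2\beta(X,Y)$.
\end{itemize}
Extend $b$ to the nondegenerate symmetric form $b(p,p')+vv'{}\T$ on~$\cV$.
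Put $N(x):=b(x,x)$ for the first two types, and $N(p,v):=Q(X)-Q(Y)+\wt(v)\in\Z/4\Z$ for type~(II).
Assume that $\F^n$ contains a self-dual block code~$\cB$, which is doubly-even for type~(II).
\end{ass}

We call $x\in\cV$ \emph{null} if $N(x)=0$.
A subspace is \emph{isotropic} if $b$ and $N$ vanish on it, and \emph{Lagrangian} if moreover it has
dimension $\delta+n/2$.
Pairwise orthogonal null vectors span an isotropic space.
The existence of~$\cB$ is no restriction, because for any Lagrangian~$K$ the set
$\{v\mid ((X,X),v)\in K\text{ for some }X\}$ is such a block code.
Put $\varepsilon:=1$ if $q$ is even and $b$ is alternating on~$\cF$, and $\varepsilon:=0$ otherwise.

The state data arise in the way familiar from realization theory, where a symmetry of a system induces a
form on its minimal state space.

\begin{proposition}\label{P-form}
Let $K$ be a constraint code of~$\cC$.
Then $\cC$ is of a given type if and only if $K$ is Lagrangian for some state data of that type.
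These data are unique.
\end{proposition}
\begin{proof}
By Propositions~\ref{P-min}(b) and~\ref{P-dual}, self-duality means $\widehat K=KP$, respectively
$\widetilde K=KP$, for some~$P$.
Putting $\beta(X,X')=X(X'P)\T$, this says that $\dim K=\delta+n/2$ and that $b$ vanishes on $K\times K$.

Suppose $\gamma$ is a bilinear form on $\F^\delta$ whose associated form on~$\cF$ vanishes on
$\Delta(K)\times\Delta(K)$.
Along two paths of length~$\delta$ we obtain $\gamma(X_0,X'_\delta)=\gamma(X_\delta,X'_0)$ for type (mod),
and $\gamma(X_0,X'_0)=\gamma(X_\delta,X'_\delta)$ for type (seq).
Choosing $X_\delta=0$ gives $\gamma=0$.
Hence $\beta$ is unique.
Since $vv'{}\T$ is symmetric, the same argument applies to $\gamma=\beta+\beta\T$, respectively
$\gamma=\beta-\beta\T$, and yields the required symmetry of~$\beta$.

For type (II), the vanishing of $N$ on~$K$ forces $Q(X)$ to be the output weight modulo~$4$ of every path
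from $0$ to~$X$. In particular, all codeword weights are then divisible by~$4$.
Conversely, if they are, this rule defines~$Q$, since two such paths can be continued to~$0$ by a common path.
The outputs of two paths of equal length from $0$ to $X$ and to~$Y$ have inner product $\beta(X,Y)$,
and this gives the formula for $Q(X+Y)$.
\end{proof}

For a matrix $\Gamma$ whose entries are homogeneous of degree~$n$ in $x=(x_a)_{a\in\F}$, consider the
following conditions.
\begin{itemize}
\item[(G1)] $\Gamma_{p'}(x)=q^{-\delta-n/2}\sum_{p\in\cF}\psi(b(p,p'))\,\Gamma_p(\widehat x)$ for all $p'$,
where $\widehat x_a:=\sum_{c\in\F}\psi(ac)x_c$.
\item[(G2)] $\Gamma_{ap}\big((x_c)_c\big)=\Gamma_p\big((x_{ac})_c\big)$ for all $a\in\F^*$ and $p\in\cF$.
\item[(G3)] The monomial $x_{v_1}\cdots x_{v_n}$ occurs in $\Gamma_p$ only if $N(p,v)=0$.
\item[(G4)] The monomial $x_0^n$ does not occur in $\Gamma_p$ if $p\in Z$.
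\end{itemize}

Our second main result is the announced analogue of Gleason's theorem.

\begin{theorem}\label{T-Gleason}
Let the data be as in General Assumption~\ref{A-type}, and let $n\ge8$.
Then the complete WAM's of the $(n,n/2,\delta)$ codes with the given type and state data span the space of
all matrices satisfying {\rm(G1)--(G4)}.

For $q\le3$ the same holds for the ordinary WAM's.
In that case one replaces $\Gamma_p(x)$ by $\Lambda_p$, $\Gamma_p(\widehat x)$ by $\HH(\Lambda_p)$,
the monomial $x_{v_1}\cdots x_{v_n}$ by $W^{\wt(v)}$, and {\rm(G2)} by {\rm(M2)}.
\end{theorem}

The necessity of the conditions is easy, and (G1) is the identity of~\cite{GS09,Fo11}.
The content of the theorem is their sufficiency.\footnote{Self-dual convolutional codes are also considered
in the thesis~\cite{Sch08}, which was not available to us.}
Codes of type~(II) have length divisible by~$8$, so the theorem applies to all of them.

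\begin{corollary}\label{C-dim}
For type {\rm(II)}, let $\nu$ be the number of zeros of~$Q$, and let $\eta=1,0,-1$ for
$n\equiv0,8,16\pmod{24}$, respectively. Then the span of the WAM's has dimension
\[
  \frac{4^\delta(n+1+3\varepsilon)+6\cdot2^\delta(1+\varepsilon)+8\eta}{24}-(2^\delta+2\nu-3).
\]
\end{corollary}

\begin{exa}
(i) For $n=8$, $\delta=1$, and $Q(1)=1$ the dimension is~$1$.
Thus all such codes of type~(II) have the same WAM.
One of them is generated by the $[7,3]$ simplex code, padded with a zero, and the row $(D,\dots,D,1)$.
This gives
\[
  \Lambda=\begin{pmatrix}1+7W^4&W+7W^5\\7W^3+W^7&7W^4+W^8\end{pmatrix}.
\]
(ii) The code of type (II) in~\cite{JSW00} has parameters $(8,4,4)$.
Here the solutions of the MacWilliams Identity form a space of dimension at least $1152$, while for each~$Q$
the WAM's span a space of dimension at most~$111$.

\noindent(iii) Some lower bound on $n$ is needed in Theorem~\ref{T-Gleason}.
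Take type (mod) with $q=n=\delta=2$ and $\beta(X,Y)=XY\T$, and let
$A=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$.
The Lagrangian $\{(X,XA)\mid X\in\F^2\}\oplus\langle(1,1)\rangle$ avoids~$Z$, so it yields a nonzero solution
of (G1)--(G4).
But the only binary code of length~$2$ with $\cC=\widehat\cC$ has degree~$0$, see~\cite{HLR}.
\end{exa}

\section{Proof of Theorem~\ref{T-main}}\label{S-Proof1}

We begin with Forney's argument~\cite{Fo11} for part~(a), since we need it for arbitrary functions.
For $f:\cV\to\C$ put
\[
  \widehat f(p',v'):=q^{-\delta-k}\sum_{(p,v)\in\cV}f(p,v)\,\psi\big([p,p']+vv'{}\T\big).
\]
Written out, (M1) reads
\begin{equation}\label{e-M1}
  \Lambda'_{p'}=q^{-\delta-k}\sum_{p\in\cF}\psi([p,p'])\,\HH(\Lambda_p).
\end{equation}
Since $\sum_{v'}\psi(vv'{}\T)W^{\wt(v')}=\HH(W^{\wt(v)})$, every pair $(\Lambda(f),\Lambda(\widehat f\,))$
satisfies~(M1).
Moreover, $\widehat{1_K}=1_{\widehat K}$ if $\dim K=\delta+k$.
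This proves (M1) for dual pairs.
Conditions (M2) and (M3) are clear, and (M4) follows from Proposition~\ref{P-min}(c).

Interchanging $(\Lambda,k)$ with $(\Lambda',n-k)$ preserves (M1), because $\HH^2=q^n\,\mathrm{id}$ and $\cH$ is
symmetric.
Given (M1), it also preserves the other conditions.
Finally, it preserves dual pairs, since the dual of $\widehat K$ is $K(-I)$, which has the same WAM as~$K$.
We will use this symmetry twice.

For part~(b), let $\cS$ be the span of the functions $1_K$, where $K$ runs through the constraint codes of
all $(n,k,\delta)$ codes.

\begin{proposition}\label{P-span}
Let $2\le k\le n-2$.
If $f:\cV\to\C$ is scaling invariant, $f$ and $\widehat f$ vanish on~$Z$, and $f(0)=\widehat f(0)$,
then $f\in\cS$.
\end{proposition}
\begin{proof}
For a basis $e_1,\dots,e_\delta$ of $\F^\delta$ put
\[
  \Omega_e:=\langle(e_i,e_{i+1})\mid 1\le i<\delta\rangle,\qquad
  \Delta_e:=\Omega_e+\langle(0,e_1),(e_\delta,0)\rangle .
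\]
These are the spaces $\Omega$ and $\Delta$ of a constraint code for the encoder $(1,D^\delta)$.
Hence they are observable and controllable, respectively.
Every pair of independent states lies in some~$\Omega_e$.
It also lies in some $\Delta_e^\perp$, since for $\delta\ge2$ these spaces are nonzero and observable, and
$\GL_\delta(\F)$ permutes them.
Every $p\in\cF$ lies in some~$\Delta_e$, because $\Delta_e$ has dimension $\delta+1$ and thus meets each
$Z_\lambda$, $\lambda\in{\mathbb P}^1(\F)$, nontrivially.

Let $\Omega\subseteq\Omega_e$ and $\Delta\supseteq\Delta_e$ be subspaces with $\dim\Omega\ge\delta-2$ and
$\dim\Delta\le\delta+2$.
Since $2\le k\le n-2$, there is a linear map $\phi:\Delta\oplus\F^{\delta+k-\dim\Delta}\to\F^n$ with
kernel $\Omega\oplus0$.
By Proposition~\ref{P-min}(a), $K=\{(p,\phi(p,u))\}$ is a constraint code with $\Omega(K)=\Omega$ and
$\Delta(K)=\Delta$.

\emph{Step 1: Reduction to $f|_\cF=\widehat f|_\cF=0$.}
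Put $\rho(f):=(f|_\cF,\widehat f|_\cF)$, so that $\rho(1_K)=(1_\Omega,1_{\Delta^\perp})$.
Keeping $\Delta=\Delta_e$ fixed, we find $(1_{\Omega_e}-1_J,0)\in\rho(\cS)$ for all hyperplanes $J$
of~$\Omega_e$.
These differences span the scaling invariant functions supported on $\Omega_e\setminus\{0\}$.
Indeed, by~\eqref{e-hyp} such a function that is orthogonal to all of them has constant Fourier transform,
and so is zero.
Keeping $\Omega=\Omega_e$ fixed, we obtain the same for $\Delta_e^\perp$ in the second component.
Varying~$e$ shows that $\rho(\cS)$ contains all pairs of scaling invariant functions vanishing on $Z\cup\{0\}$.
In particular, it contains $\rho(f-f(0)1_K)$.
We may therefore assume $\rho(f)=0$, that is,
\begin{equation}\label{e-red}
  f(p,0)=0\quad\text{and}\quad\sum_vf(p,v)=0\quad\text{for all }p\in\cF.
\end{equation}

\emph{Step 2: The annihilator of $\cS$.}
Let $g$ be scaling invariant with $g[K]=0$ for all constraint codes~$K$ of $(n,k,\delta)$ codes.
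We have to show $\sum_xf(x)g(x)=0$.
By~\eqref{e-red} it suffices to prove that each $g(p,\cdot)$ is constant on $\F^n\setminus\{0\}$.

Take $K$ with $\Omega(K)=\Omega_e$ and $\Delta(K)=\Delta_e$.
Then $K_c:=K\cap\F^n$ has dimension $k-1\ge1$, and the projection of $K$ to $\F^n$ has dimension $k+1<n$.
Choose $w\in\F^n$ outside this projection and put $K^+:=K+\langle(0,w)\rangle$.
Let $J$ be a hyperplane of $K$ not containing~$K_c$.
Each of the $q+1$ spaces $K'$ strictly between $J$ and $K^+$ has $\Delta(K')=\Delta_e$ and
$\Omega(K')\subseteq\Omega_e$, and thus is a constraint code.
Summing over them gives $g[K^+]+q\,g[J]=0$, so $g[J]$ does not depend on~$J$.
By~\eqref{e-hyp}, the Fourier transform of $g|_K$ has a constant value~$\gamma$ on the linear forms that do
not vanish on~$K_c$.
Hence $g-\gamma1_{\{0\}}$ is invariant on~$K$ under translation by~$K_c$, and
\[
  g(p,v+c)=g(p,v)\quad\text{for all }(p,v)\in K\text{ with }p\ne0\text{ and all }c\in K_c.
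\]

We may replace $K$ by its image under any automorphism of~$\F^n$.
For $0\ne p\in\Omega_e$ this gives $g(p,c)=g(p,0)$ for all $c\in\F^n$.
For $p\in\Delta_e\setminus\Omega_e$ we have $v\notin K_c$, and we obtain $g(p,v)=g(p,v')$ for all
independent $v,v'$, hence for all nonzero $v,v'$.
Varying~$e$ settles all $p\ne0$.

It follows that the terms of $g[K]$ with $p\neq0$ are not affected by automorphisms of~$\F^n$.
Since $g[K]=0$, the sum of $g$ is the same over all $(k-1)$-dimensional subspaces of~$\F^n$.
Now~\eqref{e-hyp} shows that $g$ is constant on $U\setminus\{0\}$ for every $k$-dimensional $U\subseteq\F^n$.
As $k\ge2$, this settles $p=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}(b)]
Let $(\Lambda,\Lambda')$ satisfy (M1)--(M3).
There is a unique $f$ that depends only on $p$ and $\wt(v)$ and has $\Lambda(f)=\Lambda$.
It is scaling invariant by (M2), and $\Lambda(\widehat f\,)=\Lambda'$ by (M1).
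By (M3), Proposition~\ref{P-span} applies and gives the assertion.

For $k=1$ all dual pairs have $\Lambda_0=1$.
The matrix with $\Lambda_0=W-W^2$ and all other entries zero vanishes at $W=0$ and at $W=1$.
Hence it yields a solution of (M1)--(M3) outside their span.
The case $k=n-1$ follows by symmetry.
\end{proof}

For part~(c) we recover the columns of an encoder from the weights by Fourier inversion.
This device is known from the character-theoretic proof of MacWilliams' Equivalence Theorem~\cite{WW96}.

\begin{proof}[Proof of Theorem~\ref{T-main}(c)]
Assume (M1), (M2), (M4) and, by symmetry, $\Lambda_0=1$.
The matrix $\Lambda'(0)$ commutes with its $m$th power, so its row and column with index~$0$ vanish off the
diagonal. Thus (M4) gives $\Lambda'_0(0)=1$.

Put $\mu(p):=q^{-\delta-k}\Lambda_p(1)\ge0$.
By~\eqref{e-M1} we have $\Lambda'_{p'}(0)=\sum_p\mu(p)\psi([p,p'])$.
So $\mu$ is a probability distribution, and the nonnegative integer $\Lambda'_{p'}(0)$ is $0$ or~$1$.
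By (M2) it is $1$ exactly for $p'\in\Delta^\perp$, where $\Delta$ is the span of the support of~$\mu$.
Hence $\mu$ is uniform on~$\Delta$.
From $\Lambda_0=1$ we obtain $\dim\Delta=\delta+k$.
Moreover, $\Lambda_p$ is a monomial $W^{w(p)}$ for $p\in\Delta$ and zero otherwise.

The coefficient of $W$ in $\HH(W^j)$ is $(q-1)n-qj$.
Thus the coefficient of $W$ in $\Lambda'_{p'}$ is
\[
  \kappa(\ell):=\frac1{|\Delta|}\sum_{p\in\Delta}\psi(\ell(p))\big((q-1)n-q\,w(p)\big),
  \quad\text{where }\ell=[\,\cdot\,,p']\big|_\Delta .
\]
Every linear form $\ell$ on $\Delta$ arises in this way.
So $\kappa$ takes nonnegative integer values, and it is scaling invariant by~(M2).
From each line of linear forms choose a generator $\ell$ and list it $\kappa(\ell)$ times.
Call the resulting list $\ell_1,\dots,\ell_s$.
Fourier inversion gives
\[
  (q-1)n-q\,w(p)=\kappa(0)+(q-1)s-q\,\#\{i\mid\ell_i(p)\ne0\}\quad\text{for }p\in\Delta.
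\]
For $p=0$ this says $(q-1)(n-s)=\kappa(0)\ge0$.
Therefore $s\le n$ and $w(p)=\#\{i\mid\ell_i(p)\ne0\}$.
The space
\[
  K:=\big\{\big(p,(\ell_1(p),\dots,\ell_s(p),0,\dots,0)\big)\ \big|\ p\in\Delta\big\}\subseteq\cV
\]
thus satisfies $\Lambda(1_K)=\Lambda$, and $\Lambda(1_{\widehat K})=\Lambda'$ by (M1).
By (M4) and Proposition~\ref{P-min}(c), both $\Omega(K)$ and $\Omega(\widehat K)=\Delta^\perp$ are observable.
Hence $\Delta$ is controllable, and $K$ is a constraint code.
\end{proof}

\section{Proof of Theorem~\ref{T-Gleason}}\label{S-Proof2}

Let the data be as in General Assumption~\ref{A-type}, with $n\ge8$.
Orthogonality now refers to~$b$, and
\[
  \widehat f(x):=|\cV|^{-1/2}\sum_{y\in\cV}f(y)\psi(b(x,y)).
\]
Let $\cI$ be the space of scaling invariant functions that are supported on null vectors and satisfy
$\widehat f=f$.
It contains $1_K$ for each Lagrangian~$K$.
In this section $\cS\subseteq\cI$ denotes the span of the $1_K$ for which the Lagrangian $K$ is a constraint
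code. We will prove
\begin{equation}\label{e-goal}
  \cS=\{f\in\cI\mid f|_Z=0\}.
\end{equation}
The basic move is to pass between Lagrangians that share a hyperplane.
This is Kneser's neighbor construction, which is a standard tool for self-dual block codes, see~\cite{NRS06}.
Here we use only neighbors for which observability is preserved.

For even~$q$ let $\chi\in\cV$ be the vector with $b(x,x)=b(x,\chi)^2$ for all~$x$, and let $\one\in\F^n$ be
the all-one vector.
For odd~$q$ put $\chi:=0$ and $\one:=0$.
In both cases $\chi=(p_\chi,\one)$, where $p_\chi$ has two equal components.
Thus $p_\chi\in Z\cup\{0\}$ and $\varepsilon=\dim(\langle\chi\rangle\cap\F^n)$.
The vector $\chi$ is orthogonal to all null vectors and therefore lies in every Lagrangian.
We put $R:=\langle\one\rangle$, and we call $r(\Omega):=\delta-\dim\Omega$ the \emph{defect} of a subspace
$\Omega\subseteq\cF$.

\begin{remark}\label{R-basic}
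The following simple facts will be used repeatedly.
\begin{itemize}
\item[(i)] If $e$ is null, $y\perp\chi$, and $b(y,e)=1$, then $y+te$ is null for some $t\in\F$.
For odd~$q$ take $t=-b(y,y)/2$.
For even~$q$ we have $b(y,y)=0$, and for type~(II) moreover $\{N(y),N(y+e)\}=\{0,2\}$.
\item[(ii)] The space $K_0:=\{(X,X)\mid X\in\F^\delta\}\oplus\cB$ is Lagrangian.
Every isotropic space $U$ lies in a Lagrangian, namely in $U+(K_0\cap U^\perp)$.
\item[(iii)] For a Lagrangian $K$ we have $\Omega(K)=\Delta(K)^\perp$ in~$\cF$.
Hence $\dim(K\cap\F^n)=n/2-r(\Omega(K))$.
Since orthogonality permutes the spaces $Z_\lambda$, it also follows that $K$ is a constraint code if and only
if $\Omega(K)$ is observable.
\item[(iv)] Let $J$ be a hyperplane of a Lagrangian $K$ that does not contain $K\cap\F^n$.
Then $\Delta(J)=\Delta(K)$. By~(iii), every Lagrangian $K'\supseteq J$ satisfies $\Omega(K')\subseteq\Omega(K)$.
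\end{itemize}
\end{remark}

We first show how to complete an isotropic space without creating new transitions of weight zero.

\begin{proposition}\label{P-ext}
Let $U\subseteq\cV$ be isotropic with $\chi\in U$ and $r(\Omega(U))+\dim(U\cap\F^n)\le n/2$.
Then there is a Lagrangian $K\supseteq U$ with $\Omega(K)=\Omega(U)$.
\end{proposition}
\begin{proof}
Choose a Lagrangian $K\supseteq U$ with $\dim\Omega(K)$ minimal, and suppose there is some
$x\in\Omega(K)\setminus U$.
By Remark~\ref{R-basic}(iii) we then have $\dim(K\cap\F^n)>\dim(U\cap\F^n)$, so there is also some
$x'\in(K\cap\F^n)\setminus U$.
Choose a hyperplane $J\supseteq U$ of $K$ containing neither $x$ nor~$x'$, and choose $y\in J^\perp$ with
$b(y,x)=1$.
Since $\chi\in J$, Remark~\ref{R-basic}(i) allows us to take $y$ null.
Then $K':=J+\langle y\rangle$ is Lagrangian, $\Omega(K')\subseteq\Omega(K)$ by Remark~\ref{R-basic}(iv), and
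$x\notin K'$. This contradicts the choice of~$K$.
\end{proof}

The next three statements are proved in the appendix.
Call $v,w\in\F^n$ \emph{adjacent} if they are linearly independent modulo~$R$, $N(v)=N(w)$, and
$b(v,w)=b(v,v)$.
In this case $w-v$ is null and orthogonal to~$v$.

\begin{proposition}\label{P-tech}\
\begin{itemize}
\item[\rm(a)] There is an observable isotropic subspace $\Omega_0\subseteq\cF$ of defect at most $2-\varepsilon$.
\item[\rm(b)] Let $\Omega'\subseteq\cF$ be a subspace with an observable hyperplane.
Then each $p\in\Omega'\setminus Z$ lies in an observable subspace of codimension at most~$2$ in~$\Omega'$.
With at most one exception~$p$, codimension at most~$1$ can be achieved.
\item[\rm(c)] Any $v,v'\in\F^n\setminus R$ with $N(v)=N(v')$ are joined by a sequence of adjacent vectors.
\end{itemize}
\end{proposition}

We now prove~\eqref{e-goal} in two steps, dealing with the kernel and the image of the restriction to~$\cF$.

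\begin{proposition}\label{P-kernel}
If $f\in\cI$ and $f|_\cF=0$, then $f\in\cS$.
\end{proposition}
\begin{proof}
Let $g\in\cI$ be orthogonal to $\cS$ for the standard Hermitian product.
We have to show that $g$ is orthogonal to~$f$.

\emph{Step 1: Invariance under constant codewords.}
Let $K$ be a Lagrangian constraint code, and let $J$ be a hyperplane of $K$ not containing $K\cap\F^n$.
Let $K_1,\dots,K_t$ be all Lagrangians containing~$J$.
They are constraint codes by Remark~\ref{R-basic}(iii) and~(iv), and each null vector in $J^\perp\setminus J$
lies in exactly one of them.
Poisson summation and $\widehat g=g$ give
\[
  q\,g[J]=g[J^\perp]=\sum_{i=1}^tg[K_i]-(t-1)\,g[J]=-(t-1)\,g[J].
\]
Hence $g[J]=0$.
By~\eqref{e-hyp}, the Fourier transform of $g|_K$ is supported on the linear forms vanishing on $K\cap\F^n$.
This means
\begin{equation}\label{e-shift}
  g(x+c)=g(x)\quad\text{for all }x\in K\text{ and }c\in K\cap\F^n.
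\end{equation}

\emph{Step 2: For fixed $p$, the function $g$ is constant on the null vectors $(p,v)$ with $v\notin R$.}
Put $\Omega:=\Omega_0\cap p^\perp$.
This space is observable and isotropic, and its defect is at most $3-\varepsilon$.
It contains $p_\chi$ only if $p_\chi=0$.
Let $(p,v)$ be null with $v\notin R$.

Suppose first that $p\notin\Omega+\langle p_\chi\rangle$.
For $w$ adjacent to~$v$, put
\[
  U:=\Omega+\langle(p,v),\,(0,w-v),\,\chi\rangle.
\]
This space is isotropic.
The independence of $v,w$ modulo~$R$ gives $\Omega(U)=\Omega$, and the assumption on~$p$ gives
$\dim(U\cap\F^n)=1+\varepsilon$.
Since $(3-\varepsilon)+(1+\varepsilon)\le n/2$, Proposition~\ref{P-ext} shows that $U$ lies in a Lagrangian
constraint code.
So $g(p,w)=g(p,v)$ by~\eqref{e-shift}, and Proposition~\ref{P-tech}(c) proves the claim.

Now suppose that $p=\omega+ap_\chi$ with fixed $\omega\in\Omega$ and $a\in\F$.
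Put $c:=v-a\one$.
The vector $(\omega,c)=(p,v)-a\chi$ is null, and hence so is~$c$.
The space $U:=\Omega+\langle(0,c),\chi\rangle$ is isotropic, and again $\Omega(U)=\Omega$ and
$\dim(U\cap\F^n)=1+\varepsilon$.
It contains $(p,a\one)$ and $(0,c)$.
As before we obtain $g(p,v)=g(p,a\one)$, which does not depend on~$v$.

\emph{Step 3.}
Since $f$ is supported on $\chi^\perp$, the function $\widehat f=f$ is invariant under translation
by~$\langle\chi\rangle$.
Thus $f(p,v)=0$ for all $v\in R$.
Furthermore, $\widehat f|_\cF=0$ implies $\sum_vf(p,v)=0$ for all~$p$.
By Step~2, $g(p,\cdot)$ is constant on the support of $f(p,\cdot)$.
Therefore $\sum_{p,v}f(p,v)\ov{g(p,v)}=0$.
\end{proof}

\begin{proposition}\label{P-image}
Every scaling invariant function on $\cF$ that is supported on null vectors outside $Z$ is the restriction
of an element of~$\cS$.
\end{proposition}
\begin{proof}
Let $h:\cF\to\C$ be scaling invariant with $h[\Omega(K)]=0$ for all Lagrangian constraint codes~$K$.
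It suffices to show $h(p)=0$ for all null $p\notin Z$.

Let $\Omega\subseteq\cF$ be observable and isotropic.
Applying Proposition~\ref{P-ext} to $\Omega+\langle\chi\rangle$, and then using~\eqref{e-hyp}, we obtain
\begin{equation}\label{e-h}
  h[\Omega]=0\ \text{ if }r(\Omega)\le4-\varepsilon,\qquad
  h|_\Omega=0\ \text{ if }r(\Omega)\le3-\varepsilon.
\end{equation}
This settles $p\in\Omega_0$.
Otherwise $\Omega':=(\Omega_0\cap p^\perp)+\langle p\rangle$ is isotropic, has defect at most $2-\varepsilon$,
and has an observable hyperplane.
By Proposition~\ref{P-tech}(b) and~\eqref{e-h}, the function $h$ vanishes on $\Omega'\setminus Z$ except possibly
at one point~$p^*$.
This point lies in an observable space $\Omega\subseteq\Omega'$ of defect at most $4-\varepsilon$.
Since $\Omega\cap Z=\emptyset$, we conclude $h(p^*)=h[\Omega]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Gleason}]
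The inclusion ``$\subseteq$'' in~\eqref{e-goal} is clear.
If $f\in\cI$ vanishes on~$Z$, Proposition~\ref{P-image} provides $f'\in\cS$ with $(f-f')|_\cF=0$, and then
$f-f'\in\cS$ by Proposition~\ref{P-kernel}. This proves~\eqref{e-goal}.

For any function~$f$, the right hand side of (G1) with $\Gamma=\Gamma(f)$ equals $\Gamma(\widehat f\,)_{p'}$.
Hence $\Gamma(f)$ satisfies (G1)--(G4) for all $f\in\cS$.
Conversely, let $\Gamma$ satisfy these conditions.
There is a unique $f$ that is invariant under permutations of the coordinates of~$v$ and has $\Gamma(f)=\Gamma$.
The functions $\widehat f$ and $x\mapsto f(ax)$ have the same invariance.
So (G1)--(G4) say that $f\in\cI$ and $f|_Z=0$, and thus $f\in\cS$.

For $q\le3$ the value $N(p,v)$ depends only on $p$ and $\wt(v)$.
The same argument then applies to $\Lambda$, using functions that depend only on $p$ and $\wt(v)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C-dim}]
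Let $\Phi$ be the operator $f\mapsto\widehat f$, and let $\Theta$ be multiplication by $i^N$.
Their common fixed space is~$\cI$, and $\Phi^2=\Theta^4=\mathrm{id}$.
Summing over the cosets of $K_0$ gives $\sum_xi^{N(x)}=|\cV|^{1/2}$.
Completing the square then yields $\Phi\Theta\Phi=\Theta^{-1}\Phi\Theta^{-1}$, so $(\Phi\Theta)^3=\mathrm{id}$.
We thus have an action of the symmetric group $S_4$, which passes to the space
$\C^\cF\otimes\C[x_0,x_1]_n$ of matrices~$\Gamma$.
The traces on the two factors are as follows.
\[
\begin{array}{l|ccccc}
 &\mathrm{id}&\Phi&\Theta^2&\Theta&\Phi\Theta\\\hline
 \text{class size}&1&6&3&6&8\\
 \C^\cF&4^\delta&\varepsilon2^\delta&\varepsilon4^\delta&2^\delta&1\\
 \C[x_0,x_1]_n&n+1&1&1&1&\eta
\end{array}
\]
For $\C^\cF$ we used $\sum_pi^{\pm N(p)}=2^\delta$ and $\sum_p(-1)^{b(p,p)}=\varepsilon4^\delta$.
For the last row we used $8\mid n$ and the fact that $\Phi\Theta$ has the eigenvalues
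$e^{-\pi i/4\pm\pi i/3}$ on linear forms.
Averaging shows that the solutions of (G1)--(G3) form a space whose dimension is the fraction in the corollary.

The set $Z$ contains $2^\delta-1$ null vectors $(X,X)$ and $2(\nu-1)$ null vectors $(X,0)$ or $(0,X)$.
It remains to see that these impose independent conditions~(G4).
As in Remark~\ref{R-basic}(ii), each such $p$ lies in an isotropic space $\Omega\subseteq\cF$ of defect~$0$.
By Proposition~\ref{P-ext}, $\Omega$ and all its hyperplanes have the form $\Omega(K)$ with $K$ Lagrangian.
By~\eqref{e-hyp}, some element of $\cI$ therefore restricts to $1_{\{p\}}$ on~$\cF$.
\end{proof}

\section*{Conclusion}

We have shown that the MacWilliams Identity, together with elementary side conditions, accounts for all
linear relations between the WAM's of a code and its dual if $2\le k\le n-2$.
It leads to an exact characterization of these matrices if the code or its dual has positive Forney indices.
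For self-dual codes of length at least~$8$ we obtained a Gleason theorem for both notions of duality.
We have not determined the span for self-dual codes of length at most~$6$.
For $q>3$ our description in the self-dual case concerns the complete WAM, and the span of the ordinary
WAM's is obtained from it only by specialization.

\appendix
\section*{Appendix A}

Here we prove Proposition~\ref{P-tech}. The data are as in Section~\ref{S-Proof2}.

\begin{proof}[Proof of Proposition~\ref{P-tech}]
(a) We may assume $\delta\ge1$.
Split a basis of $\F^\delta$ into $r$ ordered chains, and let $\Omega_0$ be spanned by the pairs
$(e_i,e_{i+1})$ of consecutive vectors in a chain.
This space has defect~$r$.
It is observable, being the graph of an injective restriction of a nilpotent map.
For type (mod) it is isotropic if $\beta(e_i,f_j)$ depends only on $i+j$ for any two chains $(e_i)$ and
$(f_j)$, equal or not.
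For type (seq) the same is true with $i-j$.
For type (II) we need in addition that $Q$ is constant on each chain.
We now use the classification of bilinear and quadratic forms over finite fields, see~\cite{Al38,Ta92}.
Gram matrix entries that are not mentioned are zero.

\emph{Type (mod), $q$ odd.}
Here $\varepsilon=0$, $\beta$ is alternating, and $\delta=2d$.
Take two chains of length~$d$ with $\beta(e_i,f_j)=-\beta(f_j,e_i)=1$ for $i+j=d+1$.

\emph{Type (mod), $q$ even.}
Here $\varepsilon=1$ and $\beta$ is symmetric.
Up to isometry it is determined by $\delta$ and by whether it is alternating.
Take one chain with $\beta(e_i,e_j)=1$ for $i+j=\delta+1$.
If $\delta$ is even and $\beta$ is not alternating, put also $\beta(e_\delta,e_\delta)=1$.

\emph{Types (seq) and (II), $\beta$ not alternating.}
Here $\varepsilon=0$.
There is an orthogonal basis on which $\beta(e,e)$ takes at most two values, and for even~$q$ there is an
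orthonormal one.
For type~(II), $Q$ takes only the values $\pm1$ on an orthonormal basis.
Sorting the basis by these values gives at most two chains.

\emph{Types (seq) and (II), $\beta$ alternating.}
Here $q$ is even, $\varepsilon=1$, and $\delta=2d$.
For type (seq) take one chain with $\beta(e_i,e_j)=1$ for $|i-j|=d$.
For type (II) we have $Q=2Q_0$ with a nondegenerate quadratic form $Q_0$ over~$\F_2$.
If $Q_0$ is hyperbolic, the same chain can be chosen with all $Q_0(e_i)=0$.
Otherwise $Q_0$ is isometric to $x\mapsto\mathrm{Tr}_{\F_{2^d}/\F_2}(x^{2^d+1})$ on $\F_{2^{2d}}$, since this
nondegenerate form has $2^{2d-1}-2^{d-1}$ zeros.
An element $\alpha$ of order $2^d+1$ lies in no proper subfield, and multiplication by $\alpha$ is an isometry.
Hence $1,\alpha,\dots,\alpha^{2d-1}$ is a suitable chain.

\medskip
(b) Let the observable hyperplane be the kernel of the linear form $\xi_0$ on~$\Omega'$.
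Each space $\ov{\Omega'}\cap Z_\lambda$ has dimension at most~$1$.
If it is nonzero, let $t_\lambda$ be its generator with $\xi_0(t_\lambda)=1$.

We claim that the $t_\lambda$ are linearly independent.
Suppose $\sum_ic_it_i=0$ is a relation among distinct ones, with all $c_i\ne0$.
The group $\GL_2(\ov\F)$ acts on the two components of a pair and permutes the~$Z_\lambda$.
So for this claim we may assume $t_i=(U_i,\mu_iU_i)$ with distinct $\mu_i\in\ov\F$.
Then $\sum_ic_iU_i=0$, and therefore the nonzero polynomial vector
$\sum_ic_it_i\prod_{j\ne i}(\mu_j-z)$ has the form $(X(z),zX(z))$.
Dividing by the greatest common divisor of its entries gives a vector $s(z)$ of the same form, without
zeros and with coefficients in~$\ov{\Omega'}$.
The polynomial $\xi_0(s(z))$ has no zeros and is thus constant.
Since $\deg s\ge1$, the leading coefficient of $s$ is a nonzero element of $Z_{(0:1)}$ in the kernel of~$\xi_0$.
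This contradicts observability.

For each Galois orbit $o$ of the points $\lambda$ that occur, the $t_\lambda$ with $\lambda\in o$ span
$\ov{T_o}$ for a subspace $T_o\subseteq\Omega'$ of dimension~$|o|$.
The sum of the $T_o$ is direct, and a subspace of $\Omega'$ is observable if and only if it contains no~$T_o$.
Given $p\in\Omega'\setminus Z$, we thus look for a linear form $\xi$ on $\Omega'$ with $\xi(p)=0$ and
$\xi|_{T_o}\ne0$ for all~$o$.

Such a form clearly exists if $p=0$ or $p\notin\bigoplus T_o$.
So let $p=\sum p_o\ne0$ with $p_o\in T_o$.
If $p_o\ne0$ for some $o$ with $|o|\ge2$, then a nonzero form on $T_o$ can take any value at~$p_o$, and
again $\xi$ exists.
Otherwise let $m$ be the number of nonzero~$p_o$.
Then $2\le m\le q+1$, because $p\notin Z$.
We need $m$ nonzero elements of~$\F$ with sum zero.
These exist unless $q=2$ and $m=3$.
In that case $p$ is the sum of the three rational vectors~$t_\lambda$, so there is at most one such~$p$.
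Choose two forms with the values $(1,1,0)$ and $(0,1,1)$ on these three vectors, the first being nonzero on
all other~$T_o$.
Their common kernel is observable and contains~$p$.

\medskip
(c) Recall that $R\subseteq\cB$ and $\dim\cB\ge4$.
Suppose first that $v,v'$ are independent modulo~$R$.
Put $s:=b(v,v)=b(v',v')$ and $t:=b(v,v')$.
If $s=t$, the two vectors are adjacent.
Otherwise consider $L:=\langle v,v'\rangle+R$.
We have $\dim(L\cap L^\perp)\le1$, because the Gram matrix of $v,v'$ is nonzero, and for even~$q$ it has
determinant $(s+t)^2\ne0$.
On the other hand, $\dim(\cB\cap L^\perp)\ge2$.
So there is a null vector $e\in(\cB\cap L^\perp)\setminus L$.

Choose $c\in\F^n$ orthogonal to $v$ and~$R$ with $b(c,v')=s-t$ and $b(c,e)=1$.
Adding a multiple of $e$ does not affect these conditions, so by Remark~\ref{R-basic}(i) we may take $c$ null.
Then $w:=v+c$ satisfies $N(w)=N(v)$ and $b(w,v)=b(w,v')=s$.
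Moreover, $w\notin L$, since $b(w,e)=1$.
Thus $w$ is adjacent to both $v$ and~$v'$.

Finally, let $v,v'$ be dependent modulo~$R$.
Since $\dim(\cB\cap v^\perp)\ge3$, there is some $c\in\cB\cap v^\perp$ outside $\langle v\rangle+R$.
Then $v+c$ is adjacent to~$v$, and the first case applies to $v+c$ and~$v'$.
\end{proof}

\end{document}
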